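\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propt}[thm]{Property}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Or{\mathrm{O}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\GSO{\mathrm{GSO}}
\def\AI{\operatorname{AI}}
\def\Ad{\operatorname{Ad}}
\def\supp{\operatorname{supp}}
\def\ord{\operatorname{ord}}
\def\simi{\operatorname{sim}}
\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\e{\epsilon}
\def\bs{\backslash}
\def\wt{\widetilde}

\title{The failure of rigidity for generic cusp forms on $\SO_{2n}$ and $\GSp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

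\begin{document}

\begin{abstract}
We determine the quasi-split groups $\SO_{2n}$, $n\ge2$, over a number field whose globally generic cuspidal representations satisfy strong multiplicity one. The only such group is the split $\SO_4$. For $n\ge 3$ and any finite non-empty set $S$ of finite places, we construct pairs of cuspidal representations, generic for the same character, whose local components differ exactly on $S$. It follows that no local factors satisfying a global functional equation can remove the outer conjugation from the local converse theorem for $\SO_{2n}$, $n\ge3$. We also show that Soudry's strong multiplicity one theorem for $\GSp_4$ fails for every $\GSp_{2n}$ with $n\ge3$. The proofs do not use the endoscopic classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a number field with adele ring $\A$. Let $V$ be a quadratic space of dimension $2n\ge4$ over $L$ such that $H=\SO(V)$ is quasi-split, and let $E$ be its discriminant algebra. Fix a generic character $\chi$ and an element $\e\in\Or(V)(L)$ of determinant $-1$ which preserves $\chi$ (see Subsection~\ref{groups}). We say that \emph{rigidity holds} for $(H,\chi)$ if any two globally $\chi$-generic irreducible cuspidal representations $\pi,\pi'$ of $H(\A)$ which are isomorphic at almost all places are isomorphic at all places.

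Haan, Kim and Kwon \cite[Corollary 6.2]{HKK} proved a weak rigidity theorem, which gives $\pi'_v\simeq\pi_v$ or $\pi'_v\simeq\pi_v^\e$ at each place. The same alternative appears in their local converse theorem. This paper shows that the alternative is unavoidable in both results.

\begin{thm}[Rigidity for $\SO_{2n}$]\label{main}
Rigidity holds for $(H,\chi)$ if and only if $H$ is the split group $\SO_4$.
\end{thm}

The negative part comes from a more precise statement, in which the exceptional places are prescribed.

\begin{thm}\label{precise}
Let $S$ be a finite non-empty set of finite places of $L$. Suppose either that $n\ge3$, or that $n=2$ and $E_v$ is an unramified quadratic field extension of $L_v$ for every $v\in S$. Then there are infinitely many globally $\chi$-generic irreducible cuspidal representations $\pi$ of $H(\A)$ such that
\[
\pi_v\not\simeq\pi_v^\e\quad\text{for all }v\in S,\qquad\qquad
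\pi_v\simeq\pi_v^\e\quad\text{for all }v\notin S.
\]
Moreover, $\pi_v$ is tempered for $v\in S$.
\end{thm}

When $S$ is a single place, we obtain two cuspidal representations which differ at that place and nowhere else. This has a local consequence. A \emph{system of $\gamma$-factors} (Definition~\ref{system}) is any family of local invariants obeying the product relation which a global functional equation imposes. It need not come from a representation of the $L$-group.

\begin{thm}[No refined local converse theorem]\label{nogo}
Let $n\ge3$ and let $v$ be any finite place of $L$. There is an irreducible tempered $\chi_v$-generic representation $\pi_v\not\simeq\pi_v^\e$ of $H(L_v)$ such that
\[
\Gamma_v(s,\pi_v,\tau)=\Gamma_v(s,\pi_v^\e,\tau)
\]
for every $k\ge1$, every system of $\gamma$-factors $\Gamma$ for $H\times\GL_k$, and every irreducible unitary supercuspidal representation $\tau$ of $\GL_k(L_v)$.
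\end{thm}

Every quasi-split $\SO_{2n}$ over a $p$-adic field is of the form $H_{L_v}$, so no local field of characteristic zero and finite residue field is excluded.

The rigidity problem goes back to the strong multiplicity one theorem for $\GL_n$ of Piatetski-Shapiro \cite{PS} and Jacquet and Shalika \cite{JaS}. For generic cusp forms, rigidity was proved for $\GSp_4$ by Soudry \cite{So}, for $\SO_{2n+1}$ by Jiang and Soudry \cite{JS}, and for $\SL_2$ by Chai and Zhang \cite{CZ}. The local converse theorem for $\SO_{2n}$, up to $\e$, is due to Hazeltine and Liu \cite{HL} in the split case and to \cite{HKK} in the quasi-split case. Yan and Zhang \cite{YZ} removed $\e$ for supercuspidal representations of the split $\SO_4$ by using an additional $\gamma$-factor.

The obstruction we use belongs to a known circle of ideas. Larsen \cite{Lar} studied homomorphisms which are conjugate element by element without being conjugate. Blasius \cite{Bl} and Lapid \cite{Lap} related them to multiplicities for $\SL_n$. Assuming conjectures of Langlands and Arthur, S.~Wang \cite{W1,W2} deduced from them the failure of multiplicity one for suitable $\SO_{2n}$, and the existence of distinct nearly equivalent cuspidal representations. Chenevier and Gan \cite{CG} treated $\mathrm{Spin}_7$. On the local side, Matringe \cite{Ma} and Adrian and Stevens \cite{AS} used Langlands parameters to show that $\gamma$-factors attached to representations of the dual group can fail to detect outer conjugation. What is added here is the unconditional answer for every quasi-split $\SO_{2n}$ over every number field, together with control of \emph{all} local components. This control is what makes Theorem~\ref{nogo} apply to arbitrary systems of factors.

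The construction is as follows. Take a quadratic extension $K/L$, a quadratic Hecke character $\nu$ of $K$, and a Hecke character $\theta$ of $K$ which is trivial on $\A^\times$. At a place which splits in $K$, the automorphic induction $\AI(\nu)$ contains a quadratic character. At a non-split place where $\theta$ is trivial, $\AI(\theta)$ contains one. A quadratic character in the functorial lift forces $\e$-invariance. At the remaining non-split places we are free to destroy the invariance. The same idea applies to a group for which one might expect no ambiguity at all.

\begin{thm}[Failure of rigidity for $\GSp_{2n}$]\label{gsp}
Let $n\ge3$ and let $S$ be a finite non-empty set of finite places of $L$. There are two irreducible cuspidal representations of $\GSp_{2n}(\A)$, globally generic for the same character and with the same central character, which are isomorphic at almost all places and at no place of $S$.
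\end{thm}

Combined with \cite{So}, this shows that rigidity holds for $\GSp_{2n}$ exactly when $n\le2$.

\begin{rem}
\begin{enumerate}
\item As in \cite{HKK}, Arthur's classification \cite{Ar} is not used, nor is any local Langlands correspondence for $p$-adic classical groups. The deep inputs are the functorial lift of generic cusp forms and automorphic descent.
\item The results have limits. Apart from the split $\SO_4$, they show that known theorems cannot be improved, and they do not supply an invariant separating $\pi_v$ from $\pi_v^\e$. The components at $S$ are not supercuspidal. We do not treat function fields, and we do not decide whether an archimedean place can be exceptional.
\end{enumerate}
\end{rem}

Section~\ref{prelim} collects the results which we quote. Section~\ref{local} gives criteria for $\e$-invariance in terms of $\gamma$-factors. Theorems~\ref{main} and~\ref{precise} are proved in Section~\ref{proof}, and Theorems~\ref{nogo} and~\ref{gsp} in Section~\ref{appl}.

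\subsection{Notations}
\begin{itemize}
\item $F$ : a non-archimedean local field of characteristic zero, with residue field of order $q$
\item $\psi$ : a non-trivial character of $L\bs\A$ or of $F$; it is omitted from $\gamma$-factors
\item $f\doteq g$ : the quotient $f/g$ is a non-zero constant times a power of $q^{-s}$
\item $\pi^\vee$, $\omega_\pi$ : the contragredient and the central character of $\pi$
\item $\eta_K$ : the character attached to a quadratic \'etale algebra $K$
\item $\AI(\theta)$ : the representation of $\GL_2$ automorphically induced from a character $\theta$ of $K$; its central character is $\eta_K$ times the restriction of $\theta$ to the base
\item $\supp(\Pi)$ : the supercuspidal support of an irreducible representation $\Pi$ of $\GL_N(F)$, as a multiset
\item $\simi$ : the similitude character
\end{itemize}
A character is called \emph{quadratic} if its square is trivial, so the trivial character is allowed. Cuspidal and supercuspidal representations are irreducible.

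\section{Preliminaries}\label{prelim}

\subsection{Orthogonal groups and generic characters}\label{groups}
Write $V=X\oplus V_1\oplus X^*$, where $\dim V_1=2$ and $X,X^*$ are totally isotropic with dual bases $e_i,e_i^*$ $(1\le i\le n-1)$. Let $U$ be the unipotent radical of the Borel subgroup of $H$ which stabilizes the flag defined by $e_1,\dots,e_{n-1}$. Every generic character of $U(L)\bs U(\A)$ has the form
\[
\chi(u)=\psi\Big(\sum_{i=1}^{n-2}a_i(ue_{i+1},e_i^*)+(ue,e_{n-1}^*)\Big),
\]
with $a_i\in L^\times$ and $e\in V_1$ anisotropic. Let $\e$ be the reflection which fixes $X\oplus Le\oplus X^*$ pointwise. It normalizes $U$ and fixes $\chi$. Hence, if $\pi$ is cuspidal and globally $\chi$-generic, so is its conjugate $\pi^\e=\otimes_v\pi_v^\e$.

\subsection{Supercuspidal supports}\label{supports}
Let $G$ be a quasi-split $\SO_{2n}$ or $\Sp_{2n}$ over $F$, with underlying space $V$, and let $\pi$ be an irreducible representation of $G(F)$. Its supercuspidal support is the $G(F)$-conjugacy class of a pair $(M,\sigma)$, where
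\begin{equation}\label{support}
V=\bigoplus_{i=1}^r(Y_i\oplus Y_i^*)\oplus V_0,\qquad
M=\prod_{i=1}^r\GL(Y_i)\times G_0,\qquad
\sigma=\tau_1\otimes\dots\otimes\tau_r\otimes\pi_0 .
\end{equation}
Here $Y_i,Y_i^*$ are totally isotropic and in duality, $G_0$ is $\SO(V_0)$ or $\Sp(V_0)$, and $\tau_i,\pi_0$ are supercuspidal. In the orthogonal case we count a split $\SO_2$ as a factor $\GL_1$, so that $V_0$ is never a hyperbolic plane.

We use two consequences of Rodier's theorem \cite{Ro,CS}. If $\pi$ is generic, then so is $\pi_0$. Two irreducible representations which are generic for the same character and have the same supercuspidal support are isomorphic.

\subsection{$\gamma$-factors}
For $\pi$ generic and $\tau$ a supercuspidal representation of $\GL_k(F)$, let $\gamma(s,\pi\times\tau)$ be the Langlands--Shahidi $\gamma$-factor. The following properties are in \cite[Theorem 3.5 and \S7]{Sh}; see also \cite[\S7]{CKPSS} and \cite{CPSS11}.

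\begin{propt}\label{gamma}
Keep the notation of \eqref{support}.
\begin{enumerate}
\item We have
\[
\gamma(s,\pi\times\tau)\doteq\gamma(s,\pi_0\times\tau)\prod_{i=1}^r\gamma(s,\tau_i\times\tau)\gamma(s,\tau_i^\vee\times\tau).
\]
If $V_0=0$, the first factor on the right means $1$ in the orthogonal case and $\gamma(s,\tau)$ in the symplectic case.
\item Let $\tau$ be unitary. The zeros of $\gamma(s,\pi_0\times\tau)$ are simple and lie on $\operatorname{Re}(s)=0$. Its poles are simple, and are obtained by adding $1$ to the zeros.
\item If $\tau$ is unitary and $\gamma(0,\pi_0\times\tau)=0$, then $\tau\otimes\pi_0$ is fixed by the non-trivial element of the relative Weyl group. That is, $\tau\simeq\tau^\vee$, and in the orthogonal case with $k$ odd, $\pi_0$ is invariant under conjugation by $\Or(V_0)(F)$.
\item Let $V_0$ be an anisotropic quadratic plane with discriminant field $K$, and view $\pi_0$ as a character $\theta$ of $\SO(V_0)(F)\simeq K^\times/F^\times$. For a character $\mu$ of $F^\times$, the factor $\gamma(s,\pi_0\times\mu)$ is, up to a constant, Tate's $\gamma$-factor of $\theta\cdot(\mu\circ N_{K/F})$.
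\end{enumerate}
\end{propt}

Put $N=2n$ in the orthogonal case and $N=2n+1$ in the symplectic case. We call an irreducible generic representation $\Pi$ of $\GL_N(F)$ a \emph{local lift} of $\pi$ if $\gamma(s,\pi\times\tau)\doteq\gamma(s,\Pi\times\tau)$ for every supercuspidal representation $\tau$ of every $\GL_k(F)$.

\subsection{Functorial lift and descent}
A unitary cuspidal representation of $\GL_k(\A)$ is of \emph{orthogonal type} if its partial symmetric square $L$-function has a pole at $s=1$. Quadratic characters are of orthogonal type. So are the self-dual cuspidal representations of $\GL_2(\A)$ with non-trivial central character.

\begin{thm}[\cite{CKPSS,CPSS11,GRS}]\label{descent}
Let $G$ be $H$ or $\Sp_{2n}$ over $L$, and fix a generic character. Let $\Pi$ be an isobaric sum, on $\GL_N(\A)$, of pairwise non-isomorphic cuspidal representations of orthogonal type. Assume that $\omega_\Pi=\eta_E$ if $G=H$, and that $\omega_\Pi=1$ if $G=\Sp_{2n}$. Then there is a cuspidal representation $\pi$ of $G(\A)$, globally generic for the given character, such that:
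\begin{enumerate}
\item at all archimedean places and almost all finite places, the Langlands parameter of $\Pi_v$ is the image of that of $\pi_v$ under the standard representation;
\item at every finite place, $\Pi_v$ is a local lift of $\pi_v$.
\end{enumerate}
\end{thm}

For split groups this is \cite[Theorem 7.2 and Proposition 7.2]{CKPSS}. For non-split $H$, the lift and its image are described in \cite[\S6]{CPSS11}. Part (2) follows in that case from the same comparison of global functional equations as in \cite{CKPSS}, using the stability theorem of \cite{CPSS08}; it is used in this form in \cite[\S6]{HKK}. The choice of generic character is immaterial. Indeed, the $L$-points of the maximal torus of the adjoint group permute the generic characters transitively, and conjugation by them preserves almost all Satake parameters.

\subsection{Restriction from similitude groups}\label{restriction}
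Let $(G,\wt G)$ be $(\Sp_{2n},\GSp_{2n})$ or the split pair $(\SO_4,\GSO_4)$. Locally, an irreducible representation of $\wt G(L_v)$ restricts to a finite direct sum of irreducible representations of $G(L_v)$. If two such restrictions have a common constituent, then the two representations differ by a twist $\lambda\circ\simi$ \cite{GK}. By the uniqueness of Whittaker models for $\wt G(L_v)$, at most one constituent is generic for a given character.

Globally, the restrictions to $G(\A)$ of the cusp forms on $\wt G(\A)$ span the space of cusp forms on $G(\A)$; see \cite[Chapter 4]{HS} and \cite{LS}. Let $\pi$ be a globally generic cuspidal representation of $G(\A)$. By semisimplicity, the $\pi$-isotypic space of cusp forms is the sum of the $\pi$-isotypic parts of the restrictions of cuspidal representations $\wt\pi$ of $\wt G(\A)$. The Whittaker coefficient is non-zero on one of these parts. Hence there is a cuspidal $\wt\pi$, globally generic for the same character, such that $\pi_v$ is a constituent of $\wt\pi_v|_{G(L_v)}$ for all $v$.

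\section{$\gamma$-factors and outer conjugation}\label{local}

We first recover the supercuspidal support from a local lift. Reading it from the zeros and poles of $\gamma$-factors is an idea of Jiang and Soudry \cite{JS}. In the notation of \eqref{support}, let $J(\pi_0)$ be the set of unitary supercuspidal representations $\tau$ of general linear groups such that $\gamma(0,\pi_0\times\tau^\vee)=0$.

\begin{lem}\label{supp}
Let $\pi$ be an irreducible generic representation of $G(F)$ with a local lift $\Pi$. Then
\begin{equation}\label{multiset}
\supp(\Pi)=J(\pi_0)+\sum_{i=1}^r\{\tau_i,\tau_i^\vee\}.
\end{equation}
Consequently, $J(\pi_0)$ is the set of self-dual representations occurring in $\supp(\Pi)$ with odd multiplicity. The sum of their ranks is $\dim V_0$ in the orthogonal case and $\dim V_0+1$ in the symplectic case.
\end{lem}

\begin{proof}
Let $m(\tau)$ and $m'(\tau)$ be the multiplicities of a supercuspidal representation $\tau$ on the left and right sides of \eqref{multiset}. For supercuspidal $\tau'$, the function $\gamma(s,\tau'\times\tau^\vee)$ has order $1$ at $s=0$ if $\tau'\simeq\tau$, order $-1$ if $\tau'\simeq\tau|\det|$, and order $0$ otherwise. Hence
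\[
\ord_{s=0}\gamma(s,\Pi\times\tau^\vee)=m(\tau)-m(\tau|\det|).
\]
By Property~\ref{gamma}(1) and (2), we also have
\[
\ord_{s=0}\gamma(s,\pi\times\tau^\vee)=m'(\tau)-m'(\tau|\det|).
\]
Thus $m-m'$ is invariant under $\tau\mapsto\tau|\det|$. Both $m$ and $m'$ vanish at $\tau|\det|^j$ for large $j$, so $m=m'$.

The elements of $J(\pi_0)$ are self-dual by Property~\ref{gamma}(3). Every self-dual representation has even multiplicity in $\sum_i\{\tau_i,\tau_i^\vee\}$. This proves the second assertion, and the third follows by comparing total ranks.
\end{proof}

For the rest of this section $G=H=\SO(V)$, and $\chi$ and $\e$ denote the local components of the data in Subsection~\ref{groups}.

\begin{prop}\label{criterion}
Let $\pi$ be an irreducible $\chi$-generic representation of $H(F)$ with a local lift $\Pi$.
\begin{enumerate}
\item If $\supp(\Pi)$ contains a quadratic character, then $\pi\simeq\pi^\e$.
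\item Suppose that $\supp(\Pi)$ contains no self-dual representation of odd rank, and that the distinct self-dual representations occurring in it with odd multiplicity have total rank at most $2$. Then $\pi\not\simeq\pi^\e$.
\end{enumerate}
\end{prop}

\begin{proof}
Both $\pi$ and $\pi^\e$ are $\chi$-generic. By Subsection~\ref{supports}, they are isomorphic if and only if they have the same supercuspidal support. This is equivalent to the following condition:
\begin{equation}\label{star}
\text{some }g\in\Or(V)(F)\text{ with }\det g=-1\text{ normalizes }M\text{ and fixes the class of }\sigma.
\end{equation}

(1) Let $\mu\in\supp(\Pi)$ be a quadratic character. By Lemma~\ref{supp}, either $\mu=\tau_i$ for some $i$, or $\mu\in J(\pi_0)$. In the first case, a reflection interchanging the lines $Y_i$ and $Y_i^*$ satisfies \eqref{star}. In the second case $V_0\ne0$, and a reflection of $V_0$ satisfies \eqref{star} by Property~\ref{gamma}(3).

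(2) By Lemma~\ref{supp}, no $\tau_i$ of odd rank is self-dual, and $\dim V_0\le2$. Let $g\in\Or(V)(F)$ normalize $M$ and fix the class of $\sigma$. We show that $\det g=1$.

Interchanging the names of $Y_i$ and $Y_i^*$ replaces $\tau_i$ by $\tau_i^\vee$ and does not change $(M,\sigma)$. We may therefore assume that $\tau_i\not\simeq\tau_j^\vee$ whenever $\tau_i$ and $\tau_j$ have odd rank, including when $i=j$. The spaces $Y_i,Y_i^*$ are the non-trivial weight spaces of the split center of $M$. So $g$ permutes them and preserves $V_0$. If $gY_i=Y_j^*$, then $\tau_i\simeq\tau_j^\vee$, and hence $\dim Y_i$ is even. Put $Y=\bigoplus_iY_i$. It follows that $Y\cap gY$ has even codimension in $Y$, so $g$ has determinant $1$ on $V_0^\perp$. This finishes the proof if $V_0=0$.

Otherwise $V_0$ is an anisotropic plane and $\pi_0$ is a character $\theta$ of $K^\times/F^\times$. Suppose that $\theta^2=1$. Then $\theta$ is Galois invariant, so $\theta=\mu\circ N_{K/F}$ with $\mu^2=\theta|_{F^\times}=1$. Property~\ref{gamma}(4) gives $\mu\in J(\pi_0)\subset\supp(\Pi)$, contrary to the hypothesis. Thus $\theta\ne\theta^{-1}$. Every element of $\Or(V_0)(F)$ of determinant $-1$ acts on $\SO(V_0)$ by inversion, so $g$ has determinant $1$ on $V_0$ as well.
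\end{proof}

We also need the archimedean form of the first criterion.

\begin{lem}\label{arch}
Let $v$ be archimedean, and let $\pi_v$ be an irreducible tempered $\chi_v$-generic representation of $H(L_v)$ with parameter $\phi:W_{L_v}\to\Or_{2n}(\CC)$. If $\phi$ contains a quadratic character, then $\pi_v\simeq\pi_v^\e$.
\end{lem}

\begin{proof}
The isotypic subspace of a quadratic character is non-degenerate, and $W_{L_v}$ acts on it by scalars. The reflection in an anisotropic vector of this subspace centralizes $\phi$. Hence the $\SO_{2n}(\CC)$-conjugacy class of $\phi$ is stable under $\Or_{2n}(\CC)$, so $\pi_v$ and $\pi_v^\e$ lie in the same $L$-packet. This packet has only one $\chi_v$-generic member \cite{Ko,Vo}.
\end{proof}

\section{The proof}\label{proof}

\subsection{Two lemmas on characters}
Let $K/L$ be a quadratic field extension, and let $T$ be the torus with $T(L)=K^\times/L^\times$. Let $C_v$ be the maximal compact subgroup of $T(L_v)=K_v^\times/L_v^\times$. It is the whole group if $v$ does not split in $K$. If $v$ is finite and split, then $T(L_v)\simeq L_v^\times$ and $C_v$ is the group of units.

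\begin{lem}\label{theta}
Let $w$ be a finite place which splits in $K$. For each $v\ne w$ let $\xi_v$ be a character of $C_v$, trivial for almost all $v$. Then there is a character $\theta$ of $T(L)\bs T(\A)$ such that $\theta|_{C_v}=\xi_v$ for all $v\ne w$, and $\theta_w^2$ is ramified. The representation $\AI(\theta)$ is cuspidal of orthogonal type, with central character $\eta_K$.
\end{lem}

\begin{proof}
The group $C=\prod_vC_v$ is compact. So $\Delta=C\cap T(L)$ is finite, and it embeds in $C_w$. The character $\prod_{v\ne w}\xi_v^{-1}$ of $\Delta$ has infinitely many extensions to $C_w$, and only finitely many of them are quadratic. Let $\xi_w$ be one which is not. Then $\prod_v\xi_v$ is a character of the closed subgroup $C/\Delta$ of the compact group $T(L)\bs T(\A)$. Let $\theta$ be any extension of it.

The Galois conjugate of $\theta$ is $\theta^{-1}\ne\theta$. Hence $\AI(\theta)$ is cuspidal and self-dual. Its central character is $\eta_K\ne1$.
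\end{proof}

\begin{lem}\label{nu}
Let $K/F$ be a quadratic field extension. There is a quadratic character $\nu$ of $K^\times$ which is non-trivial on $F^\times$. For any such $\nu$, one of the following holds for $\rho=\AI(\nu)$:
\begin{enumerate}
\item[(a)] $\nu$ is Galois invariant, and $\rho=\kappa\boxplus\kappa^{-1}$ with $\kappa$ of order $4$;
\item[(b)] $\rho$ is supercuspidal, $\omega_\rho=\eta_{K'}$ for a quadratic field extension $K'/F$, and $\rho=\AI(\theta')$ for a character $\theta'$ of $K'^\times/F^\times$.
\end{enumerate}
If $K/F$ is unramified, we may take for $\nu$ the unramified character of order $2$. Then \textup{(a)} holds, $\kappa$ is unramified, and $\nu|_{F^\times}=\eta_K$.
\end{lem}

\begin{proof}
The norms have index $2$ in $F^\times$ and the squares have index at least $4$. So some $\beta\in K^\times$ has non-square norm. The Hilbert symbol $(\,\cdot\,,\beta)_K$ restricts to $(\,\cdot\,,N_{K/F}\beta)_F\ne1$ on $F^\times$. This proves existence.

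If $\nu$ is Galois invariant, write $\nu=\kappa\circ N_{K/F}$. Then $\kappa^2=\nu|_{F^\times}$ is non-trivial, and it is trivial on norms. So $\kappa^2=\eta_K$ and $\rho=\kappa\boxplus\kappa\eta_K=\kappa\boxplus\kappa^{-1}$.

Otherwise the parameter of $\rho$ is irreducible and has real matrices, so it takes values in $\Or_2(\CC)$. By irreducibility its determinant is non-trivial, say $\eta_{K'}$, and it is induced from a character $\theta'$ of $K'^\times$. Comparing determinants gives $\theta'|_{F^\times}=1$. The last assertion is immediate.
\end{proof}

\subsection{Proof of Theorem~\ref{precise} for $n\ge3$}\label{higher}

\emph{Step 1. The first summand.}
For $v\in S$ we choose a quadratic field extension $K_v/L_v$ and a character $\nu_v$ as in Lemma~\ref{nu}.
\begin{itemize}
\item If $E_v$ is split, then $K_v$ is unramified and $\nu_v$ is unramified of order $2$.
\item If $E_v$ is a field, then $K_v=E_v$ and $\nu_v$ is any character as in the lemma.
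\end{itemize}
By weak approximation, choose a quadratic extension $K/L$ with these completions. Choose also quadratic field extensions $K_3,\dots,K_{n-1}$ of $L$ in which every place of $S$ splits; there are none if $n=3$. Let $u\notin S$ be a finite place which splits in $K$, in $E$ and in all these $K_i$.

By weak approximation in $K^\times$, there is a quadratic Hecke character $\nu$ of $K$ with components $\nu_v$ at $S$, which is trivial at one place above $u$ and non-trivial at the other. Then $\nu$ is not Galois invariant, so
\[
\rho=\AI(\nu)
\]
is cuspidal. It is self-dual, and $\omega_\rho=\eta_K\cdot\nu|_{\A^\times}$ is non-trivial at $u$. Hence $\rho$ is of orthogonal type.

\smallskip
\emph{Step 2. The other summands.}
Put $K_1=K$, and define $K_2$ by
\begin{equation}\label{K2}
\eta_{K_2}=\eta_E\cdot\nu|_{\A^\times}\cdot\eta_{K_3}\cdots\eta_{K_{n-1}}.
\end{equation}
The right side is non-trivial at $u$, so $K_2$ is a field. Choose distinct finite places $w_1,\dots,w_{n-1}\notin S$ which split in every $K_i$ and at which $\rho$ is unramified. For $1\le i\le n-1$ we apply Lemma~\ref{theta} to $K_i$ and $w_i$, with the following characters $\xi_{i,v}$.

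For $v\notin S\cup\{w_i\}$, let $\xi_{i,v}$ be trivial. For $v\in S$ and $i\ne2$, let $\xi_{i,v}$ be any character with non-trivial square. For $v\in S$ and $i=2$, equation \eqref{K2} gives $\eta_{K_2,v}=\eta_{E,v}\cdot\nu_v|_{L_v^\times}$, and there are three cases.
\begin{enumerate}
\item[(I)] $E_v$ is split. Then $K_{2,v}\simeq K_v$, and we take $\xi_{2,v}=\xi_{1,v}$.
\item[(II)] $E_v$ is a field and $\rho_v$ is supercuspidal. Then $\eta_{K_2,v}=\omega_{\rho_v}$, and we take for $\xi_{2,v}$ the character $\theta'$ of Lemma~\ref{nu}(b).
\item[(III)] $E_v$ is a field and $\rho_v=\kappa\boxplus\kappa^{-1}$. Then $\eta_{K_2,v}=\omega_{\rho_v}=1$, and we take any $\xi_{2,v}$ with non-trivial square.
\end{enumerate}
Let $\theta_i$ be the resulting characters. Put $\sigma_i=\AI(\theta_i)$ and
\[
\Pi=\rho\boxplus\sigma_1\boxplus\dots\boxplus\sigma_{n-1}.
\]
All summands are cuspidal of orthogonal type. They are pairwise non-isomorphic, because $\sigma_i$ is the only one which is ramified at $w_i$. By \eqref{K2},
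\[
\omega_\Pi=\eta_K\cdot\nu|_{\A^\times}\cdot\eta_{K_1}\eta_{K_2}\cdots\eta_{K_{n-1}}=\eta_E .
\]
Let $\pi$ be a globally $\chi$-generic cuspidal representation attached to $\Pi$ by Theorem~\ref{descent}.

\smallskip
\emph{Step 3. The places outside $S$.}
Let $v\notin S$ be any place. If $v$ splits in $K$, then $\rho_v$ is a sum of two quadratic characters. If $v$ does not split in $K$, then $v\ne w_1$ and $\theta_{1,v}$ is trivial, so $\sigma_{1,v}=1\boxplus\eta_{K,v}$. In either case $\Pi_v$ contains a quadratic character. Also $\Pi_v$ is tempered, as all our characters are unitary. Proposition~\ref{criterion}(1) and Lemma~\ref{arch} give $\pi_v\simeq\pi_v^\e$.

\smallskip
\emph{Step 4. The places in $S$.}
Let $v\in S$. The representation $\sigma_{1,v}$ is supercuspidal, because $\theta_{1,v}^2\ne1$. If $v$ splits in $K_i$, then $\sigma_{i,v}=\lambda\boxplus\lambda^{-1}$ with $\lambda^2\ne1$. So $\supp(\Pi_v)$ consists of characters with non-trivial square, together with
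\[
\{\sigma_{1,v},\sigma_{1,v}\}\ \text{in case (I)},\qquad
\{\sigma_{1,v},\rho_v,\rho_v\}\ \text{in case (II)},\qquad
\{\sigma_{1,v}\}\ \text{in case (III)}.
\]
Proposition~\ref{criterion}(2) applies in each case, and $\pi_v\not\simeq\pi_v^\e$. By Lemma~\ref{supp} the supercuspidal support of $\pi_v$ is unitary, so $\pi_v$ is tempered.

Finally, varying $w_1$ produces infinitely many $\Pi$, and hence infinitely many $\pi$. \qed

\subsection{Proof of Theorem~\ref{precise} for $n=2$}
Write $E=L(\sqrt d)$. Let $v\in S$. Since $E_v$ is unramified, $d$ has even valuation and is a norm from $E_v$. Write $d=t_v^2-ds_v^2$. Here $s_v\ne0$ because $d$ is not a square in $L_v$, so $t_v^2-d\in dL_v^{\times2}$. Choose a finite place $u\notin S$ which is inert in $E$, and $t_u\in L_u$ so large that $t_u^2-d\in L_u^{\times2}$.

Take $t\in L$ close to all of these elements, and put
\[
K=L(\sqrt{t^2-d}),\qquad \beta=t+\sqrt{t^2-d}.
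\]
Then $K_v\simeq E_v$ for $v\in S$, and $N_{K/L}\beta=d$. Also $K\not\simeq E$, because $u$ splits in $K$. Let $\nu$ be the Hecke character attached to $K(\sqrt\beta)/K$, and let $\bar\nu$ be its Galois conjugate. We have $\nu|_{\A^\times}=\eta_E$, and $\nu\bar\nu$ is the character attached to $K(\sqrt d)/K$. The latter is non-trivial, but it is trivial at each place above $S$. Therefore $\rho=\AI(\nu)$ is cuspidal of orthogonal type, with $\omega_\rho=\eta_K\eta_E$, and Lemma~\ref{nu}(a) holds at each $v\in S$.

Choose $w_1$ and $\sigma_1=\AI(\theta_1)$ as in Step 2 above, with $K_1=K$. Then $\Pi=\rho\boxplus\sigma_1$ has central character $\eta_E$, and Theorem~\ref{descent} gives $\pi$. For $v\in S$ we have $\supp(\Pi_v)=\{\kappa,\kappa^{-1},\sigma_{1,v}\}$. Steps 3 and 4 now apply without change. \qed

\subsection{Proof of Theorem~\ref{main}}
If $H$ is not the split $\SO_4$, there is a set $S$ as in Theorem~\ref{precise}. The pair $\pi,\pi^\e$ then violates rigidity.

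Let $H$ be the split $\SO_4$, and let $\pi,\pi'$ be globally $\chi$-generic cuspidal representations which agree at almost all places. We have
\[
\GSO_4=(\GL_2\times\GL_2)/\{(z,z^{-1})\},\qquad \simi(g_1,g_2)=\det g_1\det g_2 .
\]
Following Subsection~\ref{restriction}, choose cuspidal representations $\tau_1\otimes\tau_2$ and $\tau_1'\otimes\tau_2'$ of $\GSO_4(\A)$ lying over $\pi$ and $\pi'$. We may take them to be unitary. We have $\omega_{\tau_1}=\omega_{\tau_2}$ and $\omega_{\tau_1'}=\omega_{\tau_2'}$. It suffices to show that the two representations differ by a global twist $\lambda\circ\simi$. For then $\pi_v$ and $\pi_v'$ are $\chi_v$-generic constituents of the same restriction, at every $v$.

For almost all $v$ there is a character $\lambda_v$ with $\tau'_{i,v}\simeq\tau_{i,v}\otimes\lambda_v$ for $i=1,2$. By Ramakrishnan's theorem \cite[Theorem 4.1.2]{Ra}, each $\tau_i'$ is a twist of $\tau_i$ by a Hecke character. After a twist by a character of $\simi$, we may assume that
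\[
\tau_1'=\tau_1,\qquad \tau_2'=\tau_2\otimes\mu .
\]
Comparing central characters gives $\mu^2=1$. Let $X_i$ be the group of Hecke characters $\eta$ with $\tau_i\otimes\eta\simeq\tau_i$; these characters are quadratic. If $\mu=\eta_1\eta_2$ with $\eta_i\in X_i$, then $\lambda=\eta_1$ is the required twist. So suppose that $\mu\notin X_1X_2$.

Put $B_i=1\boxplus\Ad(\tau_i)$, where $\Ad$ is the Gelbart--Jacquet lift \cite{GJ}. It is self-dual with trivial central character. Its summands of rank one are the elements of $X_i$, each occurring once. The remaining part $R_i$ is cuspidal of rank $3$ if $|X_i|=1$, cuspidal of rank $2$ if $|X_i|=2$, and absent if $|X_i|=4$.

For almost all $v$, twisting by $\lambda_v$ fixes $\tau_{1,v}$, and twisting by $\lambda_v^{-1}\mu_v$ fixes $\tau_{2,v}$. The same twists therefore fix $B_{1,v}$ and $B_{2,v}$. Hence, for a large finite set $\Sigma$ of places,
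\[
L^\Sigma(s,B_1\times B_2)=L^\Sigma(s,B_1\times(B_2\otimes\mu)).
\]
We compare the poles at $s=1$ using \cite{JaS}. The left side has a pole of order at least $|X_1\cap X_2|\ge1$. Since $X_1\cap\mu X_2$ is empty, the right side has at most a simple pole, and it has one only if $R_1$ and $R_2$ are present and $R_1\simeq R_2\otimes\mu$. So this isomorphism holds, and $X_1\cap X_2=\{1\}$.

Now compare the central characters of $R_1$ and $R_2\otimes\mu$. If the rank is $3$, we get $\mu^3=1$, so $\mu=1\in X_1X_2$. If the rank is $2$, then $\omega_{R_i}$ is the non-trivial element of $X_i$, so $X_1=X_2$ has order $2$. Both conclusions are contradictions. \qed

\section{Applications}\label{appl}

\subsection{The local converse theorem}
Suppose that a theory of local factors for $H\times\GL_k$ gives functional equations
\[
D^\Sigma(s,\pi,\tau)=\prod_{w\in\Sigma}\Gamma_w(s,\pi_w,\tau_w)\cdot\wt D^\Sigma(1-s,\pi,\tau)
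\]
for all large finite $\Sigma$. Suppose also that $D^\Sigma$ and $\wt D^\Sigma$ are non-zero meromorphic functions which depend only on the local components outside $\Sigma$, as partial $L$-functions do. Then the factors $\Gamma_w$ satisfy the following definition.

\begin{defn}\label{system}
A \emph{system of $\gamma$-factors} for $H\times\GL_k$ assigns a non-zero meromorphic function $\Gamma_w(s,\pi_w,\tau_w)$ to each place $w$, each isomorphism class of irreducible $\chi_w$-generic representations $\pi_w$ of $H(L_w)$, and each isomorphism class of irreducible generic representations $\tau_w$ of $\GL_k(L_w)$. We require that
\[
\prod_{w\in\Sigma}\Gamma_w(s,\pi_w,\tau_w)=\prod_{w\in\Sigma}\Gamma_w(s,\pi'_w,\tau_w)
\]
for all sufficiently large finite $\Sigma$, whenever $\tau$ is a unitary cuspidal representation of $\GL_k(\A)$ and $\pi,\pi'$ are globally $\chi$-generic cuspidal representations which agree at almost all places.
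\end{defn}

\begin{proof}[Proof of Theorem~\ref{nogo}]
Take $\pi$ as in Theorem~\ref{precise} with $S=\{v\}$. The given supercuspidal representation of $\GL_k(L_v)$ is the component at $v$ of a unitary cuspidal representation of $\GL_k(\A)$ \cite[Appendice 1]{He}. Apply Definition~\ref{system} to this representation and to the pair $\pi,\pi^\e$. At every $w\ne v$ the two factors are equal and non-zero, because $\pi_w\simeq\pi_w^\e$. Cancelling them leaves the required equality at $v$.
\end{proof}

The same proof applies when $n=2$ and $E_v$ is an unramified field extension of $L_v$.

\subsection{Symplectic similitude groups}
We write $\xi_1\times\dots\times\xi_n\rtimes\xi_0$ for a principal series of $\GSp_{2n}(F)$, where $\xi_0$ is evaluated on the similitude. Twisting by $\omega\circ\simi$ replaces $\xi_0$ by $\omega\xi_0$. The Weyl group acts on the inducing characters through the permutations of $\xi_1,\dots,\xi_n$ and the operations
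\begin{equation}\label{weyl}
(\xi_i,\xi_0)\longmapsto(\xi_i^{-1},\xi_i\xi_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{gsp}]
Choose $K$, $\nu$ and $\rho=\AI(\nu)$ as in Step 1 of Subsection~\ref{higher}, taking $E$ to be split. Thus, for $v\in S$, the extension $K_v$ is unramified and $\rho_v=\kappa\boxplus\kappa^{-1}$ with $\kappa$ unramified of order $4$. Let $\omega$ be a quadratic Hecke character of $L$ which is ramified at every place of $S$.

Choose quadratic field extensions $M_2,\dots,M_{n-2}$ of $L$ in which all places of $S$ split, and define $M_1$ by $\eta_{M_1}=\eta_K\eta_{M_2}\cdots\eta_{M_{n-2}}$. Then $M_{1,v}\simeq K_v$ for $v\in S$, so $M_1$ is a field. Choose distinct finite places $w_1,\dots,w_{n-2}\notin S$ which split in every $M_i$ and at which $\rho$ and $\omega$ are unramified. Apply Lemma~\ref{theta} to $M_i$ and $w_i$, with all prescribed characters trivial, and let $\sigma_i$ be the resulting cuspidal representation of $\GL_2(\A)$. Put
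\[
\Pi=\rho\boxplus(\rho\otimes\omega)\boxplus\eta_K\boxplus\sigma_1\boxplus\dots\boxplus\sigma_{n-2}.
\]
This has rank $2n+1$ and trivial central character. Its summands are of orthogonal type. They are pairwise non-isomorphic, as their ranks and their ramification at $S$ and at the $w_i$ show. Theorem~\ref{descent} gives a globally generic cuspidal representation $\pi$ of $\Sp_{2n}(\A)$. Subsection~\ref{restriction} gives a globally generic cuspidal representation $\wt\pi$ of $\GSp_{2n}(\A)$ lying over it. The twist
\[
\wt\pi'=\wt\pi\otimes(\omega\circ\simi)
\]
is cuspidal and generic for the same character. It has the same central character, since $\omega^2=1$.

Let $v$ be a finite place at which all the data are unramified and Theorem~\ref{descent}(1) holds. We claim that $\wt\pi_v\simeq\wt\pi_v'$. We may assume that $\omega_v\ne1$. If $v$ is inert in $K$, then $\eta_{K,v}=\omega_v$. If $v$ splits in $K$, then $\rho_v$ contains an unramified quadratic character, so one of $\rho_v$ and $\rho_v\otimes\omega_v$ contains $\omega_v$. In both cases $\Pi_v$ contains $\omega_v$. Write $\wt\pi_v$ as the unramified subquotient of $\xi_1\times\dots\times\xi_n\rtimes\xi_0$. Since $\supp(\Pi_v)=\{1,\xi_1^{\pm1},\dots,\xi_n^{\pm1}\}$, we have $\xi_i=\omega_v$ for some $i\ge1$. The claim follows from \eqref{weyl}.

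Now let $v\in S$. Then
\[
\supp(\Pi_v)=\{(\kappa\omega_v)^{\pm1},\ \kappa^{\pm1},\ \eta_{K,v},\ \eta_{K,v},\ 1,\ \lambda_2^{\pm1},\dots,\lambda_{n-2}^{\pm1}\},
\]
where the $\lambda_i$ are unramified. The only self-dual element of odd multiplicity is the trivial character. By Lemma~\ref{supp}, $\pi_v$ is supported on the maximal torus. Hence $\wt\pi_v$ is a subquotient of some $\xi_1\times\dots\times\xi_n\rtimes\xi_0$, where $\xi_1=\kappa\omega_v$ and $\xi_2,\dots,\xi_n$ are unramified.

Suppose that $\wt\pi_v\simeq\wt\pi_v'$. Then some element of the Weyl group fixes $(\xi_1,\dots,\xi_n)$ and multiplies $\xi_0$ by $\omega_v$. Among $\xi_1,\dots,\xi_n$ only $\xi_1$ is ramified, and $\xi_1\ne\xi_1^{-1}$. So this element does not invert $\xi_1$. By \eqref{weyl}, it multiplies $\xi_0$ by an unramified character. This is impossible, because $\omega_v$ is ramified.
\end{proof}

\begin{thebibliography}{CKPSS}

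\bibitem[AS]{AS} M. Adrian and S. Stevens, \emph{On sharpness in local converse theorems for classical groups and $G_2$}, preprint.

\bibitem[Ar]{Ar} J. Arthur, \emph{The endoscopic classification of representations. Orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. \textbf{61} (2013).

\bibitem[Bl]{Bl} D. Blasius, \emph{On multiplicities for $\SL(n)$}, Israel J. Math. \textbf{88} (1994), 237--251.

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[CZ]{CZ} J. Chai and Q. Zhang, \emph{A strong multiplicity one theorem for $\SL(2)$}, arXiv:1511.00354.

\bibitem[CG]{CG} G. Chenevier and W. T. Gan, \emph{$\mathrm{Spin}(7)$ is unacceptable}, Peking Math. J.

\bibitem[CKPSS]{CKPSS} J. W. Cogdell, H. Kim, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the classical groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{99} (2004), 163--233.

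\bibitem[CPSS08]{CPSS08} J. W. Cogdell, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Stability of $\gamma$-factors for quasi-split groups}, J. Inst. Math. Jussieu \textbf{7} (2008), 27--66.

\bibitem[CPSS11]{CPSS11} J. W. Cogdell, I. I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the quasisplit classical groups}, in On certain $L$-functions, Clay Math. Proc. \textbf{13} (2011), 117--140.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem[GK]{GK} S. Gelbart and A. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. Math. \textbf{43} (1982), 101--121.

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific (2011).

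\bibitem[HKK]{HKK} J. Haan, Y. Kim and S. Kwon, \emph{The local converse theorem for quasi-split $\Or_{2n}$ and $\SO_{2n}$}, arXiv preprint (2023).

\bibitem[HL]{HL} A. Hazeltine and B. Liu, \emph{On the local converse theorem for split $\SO_{2n}$}, Represent. Theory.

\bibitem[He]{He} G. Henniart, \emph{La conjecture de Langlands locale pour $\GL(3)$}, M\'em. Soc. Math. France \textbf{11--12}.

\bibitem[HS]{HS} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem[JaS]{JaS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558, 777--815.

\bibitem[JS]{JS} D. Jiang and D. Soudry, \emph{The local converse theorem for $\SO(2n+1)$ and applications}, Ann. of Math. \textbf{157} (2003), 743--806.

\bibitem[Ko]{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

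\bibitem[LS]{LS} J.-P. Labesse and J. Schwermer, \emph{Central morphisms and cuspidal automorphic representations}, J. Number Theory \textbf{205} (2019), 170--193.

\bibitem[Lap]{Lap} E. Lapid, \emph{Some results on multiplicities for $\SL(n)$}, Israel J. Math. \textbf{112} (1999), 157--186.

\bibitem[Lar]{Lar} M. Larsen, \emph{On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. \textbf{88} (1994), 253--277.

\bibitem[Ma]{Ma} N. Matringe, \emph{Local converse theorems and Langlands parameters}, preprint.

\bibitem[PS]{PS} I. I. Piatetski-Shapiro, \emph{Multiplicity one theorems}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 209--212.

\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

\bibitem[Ro]{Ro} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. \textbf{26} (1973), 425--430.

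\bibitem[Sh]{Sh} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. \textbf{132} (1990), 273--330.

\bibitem[So]{So} D. Soudry, \emph{A uniqueness theorem for representations of $\GSO(6)$ and the strong multiplicity one theorem for generic representations of $\GSp(4)$}, Israel J. Math. \textbf{58} (1987), 257--287.

\bibitem[Vo]{Vo} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. \textbf{48} (1978), 75--98.

\bibitem[W1]{W1} S. Wang, \emph{Dimension data, local and global conjugacy in reductive groups}, arXiv:0707.0144.

\bibitem[W2]{W2} S. Wang, \emph{On local and global conjugacy}, arXiv:1212.4297.

\bibitem[YZ]{YZ} P. Yan and Q. Zhang, \emph{On a refined local converse theorem for $\SO(4)$}, Proc. Amer. Math. Soc. \textbf{152} (2024), 4959--4976.

\end{thebibliography}
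\end{document}
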